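\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\def\KK{\mathbb{K}}
\def\Id{\mathrm{Id}}
\def\Prim{\mathrm{Prim}}
\def\GV{\mathit{GV}}
\def\Tb{\overline{T}}
\def\Db{\overline{\Delta}}
\def\act{\triangleleft}

\begin{document}

\title[Structure theorem for tridendriform bialgebras]{A smash product proof of the structure theorem for tridendriform bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tridendriform bialgebra, brace algebra, Gerstenhaber-Voronov algebra, smash product, Cartier-Milnor-Moore theorem}

\begin{abstract}
We give a short and self-contained proof of the theorem of Burgunder and Ronco that connected $q$-tridendriform bialgebras are equivalent to $q$-Gerstenhaber-Voronov algebras. After a triangular change of the braces, a $q$-Gerstenhaber-Voronov algebra $B$ becomes a module algebra over the bialgebra $T(B)$. The enveloping algebra of $B$ is an ideal of the resulting smash product, and the seven tridendriform relations are instances of associativity. Inside a tridendriform algebra the same action is a conjugation, which accounts for the distributive law. The argument is valid over any field and for any $q$. It uses neither trees, nor dimension counts, nor the structure theorem for dendriform bialgebras, which it recovers.
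\end{abstract}

\maketitle

\section*{Introduction}

A tridendriform algebra is an associative algebra whose product is cut into three pieces. The notion is due to J.-L. Loday and M. Ronco \cite{LR1} and, in a graded form, to F. Chapoton \cite{Cha2}. In \cite{BR}, E. Burgunder and M. Ronco joined the two versions by a parameter $q$ and obtained an analogue of the Cartier-Milnor-Moore theorem, in which Lie algebras are replaced by $q$-Gerstenhaber-Voronov algebras, or $\GV_q$ algebras. It states that:
\begin{enumerate}
\item a connected $q$-tridendriform bialgebra is the enveloping algebra of the $\GV_q$ algebra of its primitive elements,
\item every $\GV_q$ algebra is the primitive part of its enveloping algebra.
\end{enumerate}
The theorem is applied to the faces of the permutohedra in \cite{BCR}.

The only proof that we know of is the one in \cite{BR}. It takes from the dendriform theory of Ronco \cite{Ron0,Ron} (see also Chapoton \cite{Cha}) the brace relations and the stability of primitive elements under braces. It then checks the distributive law by cancellations in a fourfold sum, builds a projector onto the primitive elements, and identifies the primitive part of the free algebra by comparing a basis of planar trees with a basis of the free $\GV_q$ algebra. For the passage to arbitrary algebras it refers to \cite{Ron}. Loday's general criterion \cite{Lod} gives a structure theorem as well, but leaves the presentation of the primitive operations to be found. The paper \cite{BD} proves further structure theorems for tridendriform algebras, by means of new cooperations.

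Our proof is built on a single operation. For an element $x$ and a word $z_1\dots z_n$ of a $\GV_q$ algebra $B$, put
$$x\act(z_1\dots z_n):=\sum_{i=0}^n q^{n-i}M_{1i}(x;z_1,\dots,z_i)\cdot z_{i+1}\cdot\ldots\cdot z_n .$$
We show that:
\begin{enumerate}
\item if $B$ comes from a tridendriform algebra, then $\act$ is a conjugation in an associative algebra, and the $\GV_q$ relations follow in a few lines,
\item for any $B$, the operation $\act$ makes $B$ a module algebra over $T(B)$, and the ideal $T(B)\otimes B$ of the smash product is the enveloping algebra of $B$.
\end{enumerate}
As the enveloping algebra is obtained directly on the tensor coalgebra, its primitive elements can be read off, and no free algebra has to be studied.

Several ingredients are known, although we reprove them. The product on the tensor coalgebra of a brace algebra goes back to \cite{GJ,GV}, see also \cite{OG}. Its use to treat dendriform bialgebras by evaluation of words is in Loday and Ronco \cite{LR2}, which is the closest model for our plan. The braces of a dendriform algebra, the telescoping identity in Proposition \ref{forget} and Proposition \ref{prim} are essentially due to Ronco \cite{Ron0,Ron}. Lemma \ref{double} is a form of the link between tridendriform algebras and Rota-Baxter operators, see \cite{EF,BGN,GK}. Smash products are classical \cite{Sw}, and module algebras play a related role for Rota-Baxter algebras in \cite{Jian} and for post-Hopf algebras in \cite{LST}. To our knowledge, the description of $\GV_q$ algebras through $\act$, and the proof drawn from it, are new.

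The paper has two sections. The first one rewrites the axioms of tridendriform algebras and bialgebras in a convenient form. The second one constructs the enveloping algebra and proves the structure theorem.

\section*{Notations}

We fix a field $\KK$ and a scalar $q\in\KK$, with $q^0=1$. Coalgebras are coassociative and counital, with counit $\epsilon$. Numerical subscripts on the letters $a,b,c,u,v,w$ are Sweedler indices, and summation is understood: $\Delta(c)=c_1\otimes c_2$. Subscripts on other letters merely number elements.

Let $C=\KK1\oplus\overline C$ be a coalgebra with $\Delta(1)=1\otimes1$ and $\overline C=\ker\epsilon$. For $c\in\overline C$ put $\Db(c):=\Delta(c)-c\otimes1-1\otimes c$, and let $\Db^n:\overline C\to\overline C^{\otimes n}$ be the iterates, with $\Db^1=\Id$. The kernel of $\Db$ is the space of \emph{primitive} elements. The coalgebra is \emph{connected} if each element of $\overline C$ is killed by some $\Db^n$. By coassociativity, this is equivalent to the definition by a filtration used in \cite{BR}.

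For a vector space $V$, let $T(V)=\KK1\oplus\Tb(V)$ be the tensor coalgebra, with the deconcatenation coproduct, and let $\pi:T(V)\to V$ be the projection. It is connected and its primitive part is $V$. Juxtaposition always means concatenation of words. We use two elementary facts about the coalgebras $C=T(V)^{\otimes k}$.
\begin{itemize}
\item \emph{Cofreeness.} A linear map $p:C\to V$ with $p(1)=0$ is equal to $\pi\circ\phi$ for a unique coalgebra morphism $\phi:C\to T(V)$, namely $\phi(c)=\epsilon(c)1+\sum_{n\geq1}p(c_1)\dots p(c_n)$.
\item \emph{Cancellation.} Let $(E,\cdot)$ be an associative algebra with unit $e$. A linear map $f:C\to E$ with $f(1)=e$ is invertible for the convolution $(f\star g)(c):=f(c_1)\cdot g(c_2)$. Its inverse is the locally finite sum $f^{-1}=\sum_{n\geq0}(e\epsilon-f)^{\star n}$.
\end{itemize}

\section{Tridendriform bialgebras and associative algebras}

\begin{definition}\label{tridend}
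Let $A$ be a vector space with bilinear products $\prec$, $\cdot$, $\succ$, and put
$$a\succeq b:=a\succ b+q\,a\cdot b,\qquad a*b:=a\prec b+a\succeq b.$$
We call $A$ a \emph{$q$-tridendriform algebra} if
\begin{align*}
(a\prec b)\prec c&=a\prec(b*c), & (a\succ b)\cdot c&=a\succ(b\cdot c),\\
(a\succ b)\prec c&=a\succ(b\prec c), & (a\prec b)\cdot c&=a\cdot(b\succ c),\\
(a*b)\succ c&=a\succ(b\succ c), & (a\cdot b)\prec c&=a\cdot(b\prec c),
\end{align*}
and $(a\cdot b)\cdot c=a\cdot(b\cdot c)$.
\end{definition}

Adding these seven relations, with weights $1$ on the left column, $q$ on the right column and $q^2$ on the last one, shows that $*$ is associative. We adjoin a unit for $*$ to get $A_+:=\KK1\oplus A$, and we set $1\succ a=a\prec1=a$ and $a\succ1=1\prec a=a\cdot1=1\cdot a=0$ for $a\in A$.

The next lemma reduces all tridendriform computations to associative ones, by means of the formulas
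\begin{equation}\label{RB}
a\succ b=\ell(a)\cdot b,\qquad a\prec b=a\cdot\ell(b),\qquad r(a)=\ell(a)+qa\qquad(a,b\in A).
\end{equation}
Note that they give $a\succeq b=r(a)\cdot b$.

\begin{lemma}\label{double}
\begin{enumerate}
\item Let $A$ be an ideal of an associative algebra $(E,\cdot)$, and let $\ell:A\to E$ be linear. Define $\succ$, $\prec$ and $r$ by \eqref{RB}. If $r(a*b)=r(a)\cdot r(b)$ for all $a,b\in A$, then $A$ is a $q$-tridendriform algebra.
\item For any $q$-tridendriform algebra $A$, there are an associative algebra $(\widehat A,\cdot)$ with unit $e$, containing $(A,\cdot)$ as an ideal, and morphisms of unital algebras $\ell,r:(A_+,*)\to\widehat A$ which satisfy \eqref{RB}.
\end{enumerate}
\end{lemma}

\begin{proof}
Under \eqref{RB} we have $a*b=r(a)\cdot b+a\cdot\ell(b)$, whence
$$r(a)\cdot r(b)-\ell(a)\cdot\ell(b)=q\,a*b=r(a*b)-\ell(a*b).$$
So $r$ is multiplicative if and only if $\ell$ is. When they are, the seven relations express the associativity of $\cdot$ on the seven triples obtained from $(a,b,c)$ by applying $\ell$ to at most two entries. This proves (1).

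For (2), let $\widehat A:=\ell(A_+)\oplus A$, where $\ell(A_+)$ is a copy of the algebra $(A_+,*)$. Take $e:=\ell(1)$ as the unit and define the mixed products by \eqref{RB}. Associativity holds on the seven triples above, and on the eighth because $*$ is associative. Finally, put $r(1):=e$.
\end{proof}

\begin{definition}\label{bialg}
A \emph{$q$-tridendriform bialgebra} is a $q$-tridendriform algebra $H$ with a coalgebra structure on $H_+$ such that $\Delta(1)=1\otimes1$, $\ker\epsilon=H$ and
$$\Delta(a\circ b)=(a_1*b_1)\otimes(a_2\circ b_2)$$
for $a,b\in H$ and $\circ\in\{\prec,\cdot,\succ\}$. The term $(a*b)\otimes(1\circ1)$ is to be read as $(a\circ b)\otimes1$. We call $H$ connected if $H_+$ is, and we write $\Prim(H)$ for the space of primitive elements.
\end{definition}

For $a\in H$, write $\rho(a):=\Delta(a)-a\otimes1=a'\otimes a''\in H_+\otimes H$. Then $a$ is primitive exactly when $\rho(a)=1\otimes a$. By the conventions on $1$, the three compatibilities are equivalent to
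\begin{equation}\label{compat}
\begin{aligned}
\rho(a\succeq b)&=(a_1*b')\otimes(a_2\succeq b''),\\
\rho(a\prec b)&=(a'*b_1)\otimes(a''\prec b_2),\\
\rho(a\cdot b)&=(a'*b')\otimes(a''\cdot b'').
\end{aligned}
\end{equation}
The first line also holds for $a=1$, and the second for $b=1$.

\section{Structure theorem for connected tridendriform bialgebras}

Let $(B,\cdot)$ be an associative algebra with operations $M_{1n}:B\otimes B^{\otimes n}\to B$, for $n\geq0$, such that $M_{10}=\Id$. For the moment no other relation is assumed. We write $x\{z_1\dots z_n\}:=M_{1n}(x;z_1,\dots,z_n)$. In what follows $x,y,z$ are letters and $u,v,w$ are words.

By cofreeness there is a unique coalgebra morphism $*:T(B)\otimes T(B)\to T(B)$ with
\begin{equation}\label{star}
\pi(u*v)=\epsilon(u)\pi(v)+\pi(u)\{v\}.
\end{equation}
Explicitly, $(y_1\dots y_n)*v=v_1\,y_1\{v_2\}\,v_3\dots y_n\{v_{2n}\}\,v_{2n+1}$, so $1$ is a unit for $*$.

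Let $B^e:=\KK e\oplus B$ be obtained by adjoining a unit $e$ for the product $\cdot$ (not to be confused with $1$). Define $\delta,\gamma:T(B)\to B^e$ by $\delta:=e\epsilon-q\pi$ and $\gamma:=\delta^{-1}$. Thus $\gamma(1)=e$ and $\gamma(z_1\dots z_n)=q^n\,z_1\cdot\ldots\cdot z_n$.

\begin{definition}\label{GV}
We call $B$ a \emph{$\GV_q$ algebra} if it satisfies the brace relation and the distributive law:
\begin{align}
x\{u\}\{v\}&=x\{u*v\},\label{brace}\\
(x\cdot y)\{v\}&=x\{v_1\}\cdot\gamma(v_2)\cdot y\{v_3\}.\label{distr}
\end{align}
\end{definition}

With $*$ and $\gamma$ written out, these are the relations of \cite{BR}. Whether or not they hold, we may put
\begin{equation}\label{action}
x\act v:=x\{v_1\}\cdot\gamma(v_2),\qquad\text{so that}\qquad x\{v\}=(x\act v_1)\cdot\delta(v_2),
\end{equation}
and define three products on $\Tb(B)$ by
\begin{equation}\label{products}
\begin{aligned}
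u\succeq(vy)&:=(u*v)\,y,\\
(ux)\prec v&:=(u*v_1)\,x\{v_2\},\\
(ux)\cdot(vy)&:=(u*v_1)\,\bigl((x\act v_2)\cdot y\bigr),
\end{aligned}
\end{equation}
together with $u\succ v:=u\succeq v-q\,u\cdot v$. The cases $u=1$ of the first line and $v=1$ of the second agree with the conventions on $1$. Any $w\in\Tb(B)$ satisfies $w=w_1\,\pi(w_2)$. Applying this to $u*v$, for $u,v\in\Tb(B)$, and using \eqref{star}, we find
\begin{equation}\label{split}
u*v=(u*v_1)\,\pi(v_2)+(u_1*v_1)\,\pi(u_2)\{v_2\}=u\succeq v+u\prec v.
\end{equation}

Now let $A$ be a $q$-tridendriform algebra. Define $\omega,\omega_\prec:T(A)\to A_+$ by $\omega(1)=\omega_\prec(1)=1$ and
$$\omega(vy):=\omega(v)\succeq y,\qquad\omega_\prec(yv):=y\prec\omega_\prec(v).$$
The \emph{braces of $A$} are the operations
\begin{equation}\label{bracesA}
x\{y_1\dots y_n\}:=\sum_{i=0}^n(-1)^i\,\omega_\prec(y_1\dots y_i)\succeq x\prec\omega(y_{i+1}\dots y_n).
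\end{equation}
By Lemma \ref{double}, no parentheses are needed here. These braces and the product $\cdot$ equip $\Tb(A)$ with the products \eqref{products}.

\begin{proposition}\label{forget}
Let $A$ be a $q$-tridendriform algebra.
\begin{enumerate}
\item For $x\in A$ and $v\in T(A)$, we have
\begin{equation}\label{exchange}
x\prec\omega(v)=\omega(v_1)\succeq x\{v_2\}.
\end{equation}
\item The map $\omega:\Tb(A)\to A$ preserves $\succeq$, $\prec$ and $\cdot$.
\item With its braces and its product $\cdot$, the space $A$ is a $\GV_q$ algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
We compute in $\widehat A$, which contains $A^e$. Put $R:=r\circ\omega$ and $L:=\ell\circ\omega$. Since $\omega(vy)=R(v)\cdot y$, we have $R-L=q\,R\star\pi$. In other words, $L=R\star\delta$ and $R=L\star\gamma$.

For $1\leq i\leq n$, let $t_i:=\omega(y_1\dots y_i)\prec\omega_\prec(y_{i+1}\dots y_n)$, and let $t_0=t_{n+1}=0$. Splitting $*$ into $\prec$ and $\succeq$ gives
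$$\omega(y_1\dots y_i)*\omega_\prec(y_{i+1}\dots y_n)=t_i+t_{i+1}\qquad(0\leq i\leq n).$$
The alternating sum of these elements is zero. Applying $r$, we get $R^{-1}(y_1\dots y_n)=(-1)^n\,r(\omega_\prec(y_1\dots y_n))$. Hence \eqref{bracesA} and \eqref{action} become
\begin{equation}\label{conj}
x\{v\}=R^{-1}(v_1)\cdot x\cdot L(v_2),\qquad x\act v=R^{-1}(v_1)\cdot x\cdot R(v_2),
\end{equation}
or equivalently
\begin{equation}\label{move}
x\cdot L(v)=R(v_1)\cdot x\{v_2\},\qquad x\cdot R(v)=R(v_1)\cdot(x\act v_2).
\end{equation}
The first equality of \eqref{move} is assertion (1).

We prove (2), together with $\omega(u*v)=\omega(u)*\omega(v)$, by induction on the total length of the two words. The latter formula is clear when one word is $1$. For two nonempty words, the induction hypothesis and \eqref{move} give
\begin{align*}
\omega((ux)\succeq(vy))&=R(ux)\cdot R(v)\cdot y=\omega(ux)\succeq\omega(vy),\\
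\omega((ux)\prec w)&=R(u)\cdot R(w_1)\cdot x\{w_2\}=R(u)\cdot x\cdot L(w)=\omega(ux)\prec\omega(w),\\
\omega((ux)\cdot(vy))&=R(u)\cdot R(v_1)\cdot(x\act v_2)\cdot y\\
&=R(u)\cdot x\cdot R(v)\cdot y=\omega(ux)\cdot\omega(vy),
\end{align*}
and the formula for $*$ follows from \eqref{split}. In particular, $R$ and $L$ are multiplicative for $*$.

The distributive law is immediate from \eqref{conj}:
$$x\{v_1\}\cdot\gamma(v_2)\cdot y\{v_3\}=(x\act v_1)\cdot y\{v_2\}=R^{-1}(v_1)\cdot x\cdot y\cdot L(v_2)=(x\cdot y)\{v\}.$$
For the brace relation, apply \eqref{move} once to $x\cdot L(u*v)$ and twice to the equal element $x\cdot L(u)\cdot L(v)$. This gives
$$R(u_1*v_1)\cdot x\{u_2*v_2\}=R(u_1*v_1)\cdot x\{u_2\}\{v_2\},$$
and we cancel the invertible map $R\circ*:T(A)\otimes T(A)\to\widehat A$.
\end{proof}

So there is a forgetful functor from $q$-tridendriform algebras to $\GV_q$ algebras. Its left adjoint is the \emph{enveloping algebra} $U_{\mathrm{qGV}}(B)$. This is the quotient of the free $q$-tridendriform algebra on the space $B$ which identifies the braces and the product of $B$ with the braces \eqref{bracesA} and the product $\cdot$.

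\begin{remark}
Two points of convention in the arXiv version of \cite{BR} need care. First, the braces are displayed there with the sign $(-1)^{n-i}$, while the distributive law as stated requires $(-1)^i$, as the case $n=1$ shows. The two choices differ by $M_{1n}\mapsto(-1)^nM_{1n}$, which is an isomorphism between the categories of $\GV_q$ and $\GV_{-q}$ algebras. The theorem for either choice therefore gives the theorem for the other. Second, the relations listed there for $U_{\mathrm{qGV}}(B)$ mention only the braces. The products must be identified too, for $U_{\mathrm{qGV}}$ to be the left adjoint as intended.
\end{remark}

We now start from an arbitrary $\GV_q$ algebra $B$. We extend $\act$ to $B^e$ by $e\act v:=\epsilon(v)e$.

\begin{lemma}\label{module}
Let $B$ be a $\GV_q$ algebra. Then $(T(B),*,\Delta)$ is a bialgebra and $B^e$ is a right module algebra over it: for $x,y\in B^e$ we have $x\act1=x$ and
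$$(x\cdot y)\act v=(x\act v_1)\cdot(y\act v_2),\qquad(x\act u)\act v=x\act(u*v).$$
\end{lemma}

\begin{proof}
By \eqref{star} and \eqref{brace}, both $(u*v)*w$ and $u*(v*w)$ are sent by $\pi$ to
$$\epsilon(u)\epsilon(v)\pi(w)+\epsilon(u)\,\pi(v)\{w\}+\pi(u)\{v\}\{w\}.$$
Both are coalgebra morphisms in $u\otimes v\otimes w$, so $*$ is associative by cofreeness.

The module algebra identities are trivial when $x$ or $y$ is $e$, and $x\act1=x$ is clear. Convolving \eqref{distr} with $\gamma$ on the right gives the formula for $(x\cdot y)\act v$.

For the last formula, put $e\{v\}:=\delta(v)$. Then \eqref{action} holds on all of $B^e$, and so $(x\cdot y)\{v\}=(x\act v_1)\cdot y\{v_2\}$ for $x,y\in B^e$. Moreover, \eqref{star} gives
$$\delta(u)\{v\}=\epsilon(u)\delta(v)-q\,\pi(u)\{v\}=\delta(u*v).$$
For $x\in B$, the two sides of \eqref{brace} are therefore
\begin{align*}
x\{u\}\{v\}&=\bigl((x\act u_1)\cdot\delta(u_2)\bigr)\{v\}=\bigl((x\act u_1)\act v_1\bigr)\cdot\delta(u_2*v_2),\\
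x\{u*v\}&=\bigl(x\act(u_1*v_1)\bigr)\cdot\delta(u_2*v_2).
\end{align*}
It remains to cancel the invertible map $\delta\circ*$.
\end{proof}

\begin{proposition}\label{envelope}
Let $B$ be a $\GV_q$ algebra.
\begin{enumerate}
\item The products \eqref{products} and the deconcatenation make $\Tb(B)$ a connected $q$-tridendriform bialgebra.
\item The inclusion $B\to\Tb(B)$ is a morphism of $\GV_q$ algebras, and it identifies $\Tb(B)$ with $U_{\mathrm{qGV}}(B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the smash product $E:=T(B)\otimes B^e$, with multiplication
$$(u\otimes x)\cdot(v\otimes y):=(u*v_1)\otimes\bigl((x\act v_2)\cdot y\bigr).$$
It is associative: by Lemma \ref{module}, both ways of multiplying $u\otimes x$, $v\otimes y$ and $w\otimes z$ give
$$(u*v_1*w_1)\otimes\bigl((x\act(v_2*w_2))\cdot(y\act w_3)\cdot z\bigr).$$
Identify $\Tb(B)$ with the ideal $T(B)\otimes B$ of $E$ by $ux=u\otimes x$. For $v\in\Tb(B)$, put
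$$r(v):=v\otimes e,\qquad\ell(v):=r(v)-qv=v_1\otimes\delta(v_2).$$
Then
\begin{align*}
r(u)\cdot(v\otimes y)&=(u*v)\otimes y,\\
(u\otimes x)\cdot\ell(v)&=(u*v_1)\otimes\bigl((x\act v_2)\cdot\delta(v_3)\bigr)=(u*v_1)\otimes x\{v_2\}.
\end{align*}
So the products which $E$ induces on $\Tb(B)$ through \eqref{RB} are exactly \eqref{products}, and by \eqref{split} their associated product is the product $*$ of $T(B)$. As $r(u)\cdot r(v)=r(u*v)$, Lemma \ref{double} shows that $\Tb(B)$ is a $q$-tridendriform algebra.

We have $\rho(ux)=u_1\otimes u_2x$, and $*$ is a coalgebra morphism. Applying $\rho$ to \eqref{products} thus gives
\begin{align*}
\rho(u\succeq(vy))&=(u_1*v_1)\otimes(u_2\succeq(v_2y)),\\
\rho((ux)\prec v)&=(u_1*v_1)\otimes((u_2x)\prec v_2),\\
\rho((ux)\cdot(vy))&=(u_1*v_1)\otimes((u_2x)\cdot(v_2y)).
\end{align*}
These are the relations \eqref{compat}, and (1) is proved.

In $\Tb(B)$ we have $v\succeq y=vy$. So $B$ generates $\Tb(B)$, and evaluating $\omega$ in $\Tb(B)$ on a word in letters of $B$ returns that word. By \eqref{products}, the product of two letters is their product in $B$, and $x\prec v=v_1\succeq x\{v_2\}$ for the braces of $B$. By \eqref{exchange}, the braces of the tridendriform algebra $\Tb(B)$ satisfy the same equation. This equation determines $x\{v\}$, which is its term with $v_1=1$, by induction on the length of $v$. Hence the inclusion is a $\GV_q$ morphism.

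Finally, let $f:B\to A$ be a $\GV_q$ morphism to a $q$-tridendriform algebra. The induced map $\Tb(f):\Tb(B)\to\Tb(A)$ preserves the products \eqref{products}. By Proposition \ref{forget}, $\omega\circ\Tb(f)$ is a tridendriform morphism extending $f$. It is the only one, because $B$ generates $\Tb(B)$.
\end{proof}

By \eqref{compat}, the coproduct of a $q$-tridendriform bialgebra is determined by its values on generators. So the deconcatenation is \emph{the} bialgebra structure of $U_{\mathrm{qGV}}(B)$, the only one for which $B$ is primitive.

\begin{proposition}\label{prim}
Let $H$ be a $q$-tridendriform bialgebra and let $P:=\Prim(H)$.
\begin{enumerate}
\item The map $\omega:T(P)\to H_+$ is an injective morphism of coalgebras. It is bijective if $H$ is connected.
\item The space $P$ is a $\GV_q$ subalgebra of $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a\in H_+$ and $y\in P$, the first line of \eqref{compat} reads
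\begin{equation}\label{append}
\rho(a\succeq y)=a_1\otimes(a_2\succeq y).
\end{equation}
By induction on the length, $\rho(\omega(vy))=\omega(v_1)\otimes\omega(v_2y)$, so $\omega$ is a coalgebra morphism. It follows that $\Db^n\circ\omega$ is the identity on $P^{\otimes n}$ and kills the shorter nonempty words. Looking at components of maximal length, we see that $\omega$ is injective.

Suppose that $h\in H$ is killed by $\Db^{n+1}$. Then $\Db^n(h)$ is killed by $\Db$ applied to any one factor, so it lies in $P^{\otimes n}$, and $h-\omega(\Db^n(h))$ is killed by $\Db^n$. By induction on $n$, the element $h$ is in the image of $\omega$. This proves (1).

The third line of \eqref{compat} shows that $P\cdot P\subseteq P$. Let $x\in P$ and let $v$ be a word in $P$, and assume that $x\{w\}\in P$ for all shorter words $w$ in $P$. We apply $\rho$ to \eqref{exchange}. By \eqref{compat}, assertion (1) and \eqref{exchange} again, the left side gives
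$$\omega(v_1)\otimes(x\prec\omega(v_2))=\omega(v_1)\otimes\bigl(\omega(v_2)\succeq x\{v_3\}\bigr).$$
By \eqref{append}, the terms of the right side other than $x\{v\}$ give all of this sum except its term with $v_1=v_2=1$. Therefore $\rho(x\{v\})=1\otimes x\{v\}$.
\end{proof}

\begin{theorem}[Burgunder-Ronco]\label{main}
\begin{enumerate}
\item Every connected $q$-tridendriform bialgebra $H$ is isomorphic, as a $q$-tridendriform bialgebra, to $U_{\mathrm{qGV}}(\Prim(H))$.
\item Every $\GV_q$ algebra $B$ is isomorphic to $\Prim(U_{\mathrm{qGV}}(B))$.
\end{enumerate}
The functors $\Prim$ and $U_{\mathrm{qGV}}$ are quasi-inverse equivalences between connected $q$-tridendriform bialgebras and $\GV_q$ algebras.
\end{theorem}

\begin{proof}
By Proposition \ref{prim}, $P=\Prim(H)$ is a $\GV_q$ subalgebra of $H$. By Proposition \ref{envelope}, its inclusion extends to the tridendriform morphism $\omega:U_{\mathrm{qGV}}(P)=\Tb(P)\to H$. This is an isomorphism of coalgebras by Proposition \ref{prim}, which proves (1).

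The primitive part of $U_{\mathrm{qGV}}(B)=\Tb(B)$ is $B$, and by Proposition \ref{envelope} it carries its original $\GV_q$ structure. This proves (2). Both isomorphisms are natural, so the last assertion follows.
\end{proof}

Two results on which the proof in \cite{BR} relies are now consequences.

\begin{corollary}
\begin{enumerate}
\item Let $\GV_q(V)$ be the free $\GV_q$ algebra on a vector space $V$. The free $q$-tridendriform algebra on $V$ is $\Tb(\GV_q(V))$, and its primitive part is $\GV_q(V)$.
\item \textup{(Chapoton \cite{Cha}, Ronco \cite{Ron})} Connected dendriform bialgebras are equivalent to brace algebras.
\end{enumerate}
\end{corollary}

\begin{proof}
Left adjoints compose, so $U_{\mathrm{qGV}}(\GV_q(V))$ is free on $V$, and Proposition \ref{envelope} gives (1). Dendriform bialgebras and brace algebras are the objects of the two categories of Theorem \ref{main} whose product $\cdot$ is zero. By \eqref{products}, this product vanishes on $\Tb(B)$ if and only if it vanishes on $B$, which gives (2).
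\end{proof}

\end{document}
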